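\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}
\newcommand{\OGr}{\widetilde{\Gr}}
\newcommand{\rstr}{\mathbin{\llcorner}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Prescribing Gaussian images by averaging]{Prescribing Gaussian images by averaging parallelepipeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

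\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of De Rosa, Lei and Young on
polyhedral cycles, fillings of a cube, and Lipschitz multigraphs with prescribed
weighted Gaussian image, including the convergence of supports and varifolds. All
three cases come from one estimate: after averaging over translations, a sum of
lattice parallelepipeds can be closed up by a positively oriented chain and some
horizontal cubes, at a cost controlled by the length of its total $d$--vector.
\end{abstract}

\maketitle

\section{Introduction}

A translation-invariant anisotropic energy sees a surface only through the
distribution of its tangent planes. Let $1\le d<n$, and let $\OGr(d,n)$ be the space of
oriented $d$--planes in $\R^n$. Write a polyhedral $d$--chain as
$A=\sum_j a_j[\sigma_j]$, where $a_j\ge 0$ and the $\sigma_j$ are nonoverlapping oriented
polytopes parallel to planes $P_j\in\OGr(d,n)$. Its \emph{weighted Gaussian image} and its
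energy for an integrand $\Psi$ are
\[
 \gamma_A=\sum_j a_j\cH^d(\sigma_j)\,\delta_{P_j},\qquad
 F_\Psi(A)=\int\Psi\ud\gamma_A .
\]
To decide whether a flat cube minimizes $F_\Psi$ in a class of competitors, one therefore
needs to know which measures are limits of their Gaussian images.

Stokes' theorem gives a linear constraint. Let $\omega_P$ be the unit $d$--vector of $P$, and
for a finite positive measure $\mu$ on $\OGr(d,n)$ let
\[
 b(\mu)=\int\omega_P\ud\mu(P)\in\textstyle\bigwedge^d\R^n .
\]
Pairing $b(A):=b(\gamma_A)$ with a constant $d$--form gives the integral of that form over
$A$. So $b(A)$ is linear in $A$ and is determined by $\partial A$.

Burago and Ivanov \cite{BI} showed, nonconstructively, that for cycles and for chains with
planar boundary there is no other constraint. De Rosa, Lei and Young \cite{DLY} found an
explicit construction, which controls the position of the chains and can produce
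multigraphs. They deduced that ellipticity for multigraphs characterizes polyconvexity, and
that the atomic condition forces strict polyconvexity. Le\'sniak \cite{Les} has since treated
uniform ellipticity, and De Gennaro and De Rosa \cite{DGDR} proved that no fixed number of
sheets suffices for all measures. The purpose of this paper is to give a simpler proof of
the main theorem of \cite{DLY}.

\subsection{Cycles, fillings and multigraphs}
Let $p\colon\OGr(d,n)\to\Gr(d,n)$ be the map to unoriented planes, and let $\cV(A)$ be the
varifold of $A$. We say that chains $\Sigma_i$ \emph{generate $\mu$ on} a $q$--dimensional
cube $K$ if
\[
 \gamma_{\Sigma_i}\to\mu,\qquad
 \cV(\Sigma_i)\to(\cH^q\rstr K)\otimes p_*\mu,\qquad
 \supp\Sigma_i\to K,
\]
where the first two limits are weak and the third is in the Hausdorff metric.

Let $\cA_Q(\R^{n-d})$ be the space of sums of $Q$ Dirac masses in $\R^{n-d}$, with the
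quadratic Wasserstein distance $\cG$. A Lipschitz map $u$ from a $d$--cube to
$\cA_Q(\R^{n-d})$ has a graph current $[\Lambda_u]$, called a \emph{Lipschitz multigraph}. It is
obtained by partitioning the cube into measurable sets on which $u=\sum_{j=1}^Q\delta_{u_j}$
with $u_j$ Lipschitz, and adding the graphs of the $u_j$ \cite[Definition 1.10]{DLS}.

\begin{thm}[{cf.\ \cite[Theorem 1.5]{DLY}}]\label{thm:main}
Let $\mu$ be a finite positive Borel measure on $\OGr(d,n)$, and let $D$ be a unit $d$--cube
in an oriented plane $P_0$.
\begin{enumerate}
\item[(a)] If $b(\mu)=0$, then $\mu$ is generated on $[0,1]^n$ by polyhedral cycles
$\Sigma_i$.
\item[(b)] If $b(\mu)=\omega_{P_0}$, then $\mu$ is generated on $D$ by polyhedral chains
$\Sigma_i$ with $\partial\Sigma_i=\partial[D]$.
\item[(c)] If $b(\mu)=\omega_{P_0}$ and $\langle\omega_P,\omega_{P_0}\rangle\ge0$ for all
$P\in\supp\mu$, then in \textup{(b)} one can take $\Sigma_i=Q_i^{-1}[\Lambda_{u_i}]$, where
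$u_i\colon D\to\cA_{Q_i}(\R^{n-d})$ is Lipschitz.
\end{enumerate}
\end{thm}

In \cite{DLY}, the inequality in (c) is assumed to be strict. The weak inequality is also
necessary, since it passes to weak limits.

\subsection{Comparison with the earlier construction}
The proof in \cite{DLY}, which is also the one outlined in the recent notes
\cite[Theorem 3.7]{DR}, fills a sum of rational subtori in $\R^n/\Z^n$, lifts the filling,
and slices it by a large box. For (c), the filling and the fundamental domain are put in
general position, the box is sheared, and the error along its boundary is covered by a
carefully counted family of uniformly Lipschitz graphs. Further arguments approximate $\mu$
without changing the direction of $b(\mu)$ and, by Smirnov's decomposition theorem, identify
the result as a multigraph.

We represent each atom of a discretization of $\mu$ by one parallelepiped, and we define a
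cost $\kappa$ for closing up a chain, in which averaging over translations is free. The cost
is subadditive, and it vanishes on cycles and on differences of translates. The boundary of
a prism then shows that parallelepipeds obey the rules of exterior algebra at no cost, which
gives $\kappa(A)\le C|b(A)|$. Positivity is built into the definition of $\kappa$, so (b) and
(c) have the same construction. The covering argument reduces to the fact that a single
nonvertical polytope lies in a graph. Since the estimate tolerates an error in $b(A)$, the
discretization need not preserve the barycenter. No homology of tori, intersection of
chains, or decomposition theorem is needed.

Several of the ideas are borrowed. Cancelling wrongly oriented faces with graphs, tiling,
and joining parallel boundaries by collars all appear in \cite{DLY}; for the tiling see also
\cite[Theorem 8.8]{DRK}. Deriving multilinearity from vanishing on boundaries goes back at
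least to Whitney's algebraic criterion for a multicovector \cite[Chapter V]{Wh}, and the
averaging is the usual F{\o}lner argument. As far as we recall, related multilinearity and
cancellation arguments occur in \cite{BI} as well, and we claim no novelty for them. Our
contribution is the cost $\kappa$, together with a lattice having no vertical planes, which
lets these arguments run with positively oriented corrections.

\subsection*{Outline of paper}
Section~\ref{sec:prelim} fixes notation and proves three elementary lemmas.
Section~\ref{sec:construct} proves the estimate on $\kappa$ and deduces
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We may assume that $P_0=\R^d\times\{0\}$, with its standard orientation, and $D=[0,1]^d$.
In (b) and (c) this is arranged by an isometry, and (a) does not involve $P_0$. Let
$\pi\colon\R^n\to\R^d$ be the projection. A plane $P$ is \emph{positive} if
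$\langle\omega_P,\omega_{P_0}\rangle>0$ and \emph{vertical} if
$\langle\omega_P,\omega_{P_0}\rangle=0$.

A \emph{cell} is an oriented compact convex $d$--polytope, and a \emph{chain} is a finite
combination of cells with \emph{rational} coefficients, regarded as a current. A cell is
positive or vertical if its plane is; thus a positive cell $\sigma$ is the graph of an affine
map over $\pi(\sigma)$. A nonnegative combination of cells is called \emph{positive} if all
the cells are positive, and \emph{coherent} if no two of them have opposite planes $P$
and $-P$.

For $A=\sum_ja_j[\sigma_j]$ written as in the introduction, define a measure on
$\R^n\times\OGr(d,n)$ by
\begin{equation}\label{eq:V}
 V_A=\sum_j a_j(\cH^d\rstr\sigma_j)\otimes\delta_{P_j}.
\end{equation}
Its total mass is $\mass A$, its second marginal is $\gamma_A$, and applying $p$ to the
second variable gives $\cV(A)$. Formula \eqref{eq:V} also holds for a coherent combination
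of overlapping cells, because no cancellation can occur. Writing two chains with signed
coefficients on the same nonoverlapping cells, and using $|s^+-t^+|+|s^--t^-|=|s-t|$, we get
\begin{equation}\label{eq:TV}
 \|V_A-V_{A'}\|_{\TV}\le\mass(A-A').
\end{equation}

A \emph{weight} is a finite sum $\eta=\sum_jc_j\delta_{v_j}$ with $v_j\in\R^n$ and rational
$c_j\ge0$. We put $|\eta|=\sum_jc_j$ and $\eta*A=\sum_jc_j\tau_{v_j}A$, where $\tau_v$ is
translation by $v$. This operation commutes with $\partial$, preserves positivity and
coherence, and satisfies $\mass(\eta*A)\le|\eta|\mass A$. If $A$ is coherent, then
$\gamma_{\eta*A}=|\eta|\gamma_A$.

The first lemma completes a cell to a graph.

\begin{lemma}\label{lem:graph}
Let $K\subset P_0$ be a $d$--cube. Let $\sigma$ be a positive cell all of whose points
$(x,y)\in\R^d\times\R^{n-d}$ satisfy $x\in K$ and $|y|\le\dist(x,\partial K)$. Then there is a
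positive chain $R$ with $\partial([\sigma]+R)=\partial[K]$. If $\sigma$ is parallel to $P_0$,
at height $y$, then $R$ lies within distance $|y|$ of $K$ and
$\mass R\le n^{d/2}\cH^d(K\setminus\pi(\sigma))$.
\end{lemma}

\begin{proof}
Let $\ell\colon\R^d\to\R^{n-d}$ be the affine map whose graph contains $\sigma$, and let
$h=\dist(\cdot,\partial K)$ on $K$. The map $g\colon K\to\R^{n-d}$ with components
\[
 g_j=\max\{-h,\min\{\ell_j,h\}\}
\]
is continuous and piecewise affine. It vanishes on $\partial K$ and equals $\ell$ on
$\pi(\sigma)$. Let $R$ be its graph over $K\setminus\pi(\sigma)$. If $\ell\equiv y$, then
$|g|\le|y|$ and $x\mapsto(x,g(x))$ is $\sqrt n$--Lipschitz.
\end{proof}

The second lemma rules out vertical planes once and for all.

\begin{lemma}\label{lem:lattice}
There is a lattice $\Gamma=\Z f_1\oplus\dots\oplus\Z f_n\subset\R^n$ containing
$e_1,\dots,e_d$ such that no $d$--plane spanned by vectors of $\Gamma$ is vertical.
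\end{lemma}

\begin{proof}
Choose real numbers $t_{ij}$, $1\le i\le d<j\le n$, algebraically independent over $\Q$. Put
$f_j=e_j$ for $j\le d$ and $f_j=e_j+\sum_it_{ij}e_i$ for $j>d$. For $I=\{i_1<\dots<i_d\}$, let
$f_I=f_{i_1}\wedge\dots\wedge f_{i_d}$. Up to sign, $\langle f_I,\omega_{P_0}\rangle$ is the
minor of $(t_{ij})$ with rows $\{1,\dots,d\}\setminus I$ and columns
$I\setminus\{1,\dots,d\}$, the empty minor being $1$. Distinct minors have no monomial in
common, so these numbers are linearly independent over $\Q$. A nonzero wedge of $d$ vectors
of $\Gamma$ is a nontrivial integer combination of the $f_I$, so it is not orthogonal to
$\omega_{P_0}$.
\end{proof}

The third lemma spreads a chain over a cube. For $q\in\{d,n\}$ and integers $r\ge0$ and
$N>2r$, set
\[
 T_{N,r}A=N^{d-q}\sum_{k\in\{r,\dots,N-r-1\}^q}(s_k)_\sharp A,\qquad s_k(z)=\frac{z+k}{N},
\]
where $\R^q=\R^q\times\{0\}\subset\R^n$. This linear operator commutes with $\partial$,
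preserves positivity, and does not increase the mass of $d$--chains. For fixed $A$, the
support of $T_{N,r}A$ lies within $O(1/N)$ of $[0,1]^q$.

\begin{lemma}\label{lem:tile}
Let $A_i$ be coherent chains with $\gamma_{A_i}\to\mu\ne0$ weakly, and let $r_i\ge0$ be
integers. The following holds whenever $N_i\to\infty$ fast enough. If $\Sigma_i$ are chains
supported within $o(1)$ of $[0,1]^q$ and $\mass(\Sigma_i-T_{N_i,r_i}A_i)\to0$, then the
$\Sigma_i$ generate $\mu$ on $[0,1]^q$.
\end{lemma}

\begin{proof}
Let $\lambda=\cH^q\rstr[0,1]^q$. For coherent $A$ and continuous $\varphi$, formula
\eqref{eq:V} and the convergence of Riemann sums give, as $N\to\infty$,
\[
 \int\varphi\ud V_{T_{N,r}A}
 =\int N^{-q}\sum_k\varphi\Big(\frac{z+k}{N},P\Big)\ud V_A(z,P)
 \longrightarrow\int\varphi\ud(\lambda\otimes\gamma_A).
\]
Hence $V_{T_{N_i,r_i}A_i}\to\lambda\otimes\mu$ if $N_i$ grows fast enough, and then
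$V_{\Sigma_i}\to\lambda\otimes\mu$ by \eqref{eq:TV}. The supports are uniformly bounded, so
$\gamma_{\Sigma_i}$ and $\cV(\Sigma_i)$ have the required limits. Since $\mu\ne0$, every open
ball centered in $[0,1]^q$ meets $\supp\Sigma_i$ for all large $i$. As the cube is compact,
Hausdorff convergence follows.
\end{proof}

\section{Constructing surfaces from parallelepipeds}\label{sec:construct}

Fix $\Gamma$ as in Lemma~\ref{lem:lattice}. For $v_1,\dots,v_d\in\Gamma$, the \emph{lattice
parallelepiped} $\Pi(v_1,\dots,v_d)$ is the pushforward of $[D]$ by $t\mapsto\sum_jt_jv_j$. It
is either zero or a nonvertical cell, it is alternating in the $v_j$, and
\[
 b(\Pi(v_1,\dots,v_d))=v_1\wedge\dots\wedge v_d .
\]
One example is $[D]=\Pi(e_1,\dots,e_d)$.

\begin{defn}
A \emph{closing} of a chain $A$ is a triple $(\rho,B,\eta)$, where $\rho$ and $\eta$ are
weights, $|\rho|=1$, $B$ is a positive chain, and
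\begin{equation}\label{eq:closing}
 \partial(\rho*A+B)=\eta*\partial[D].
\end{equation}
Its \emph{cost} is $\mass B+|\eta|$. Let $\kappa(A)\in[0,\infty]$ be the infimum of the costs
of all closings of $A$.
\end{defn}

The theorem rests on the following estimate.

\begin{prop}\label{prop:cost}
There is a constant $C$, depending only on $d$ and $\Gamma$, such that
$\kappa(A)\le C|b(A)|$ for every rational linear combination $A$ of lattice parallelepipeds.
\end{prop}

We need two more facts. The first is \cite[Lemma 3.4]{DLY}, for which we give a direct
proof.

\begin{lemma}\label{lem:multi}
A positive chain $\Sigma$ with $\partial\Sigma=\partial[D]$ equals $Q^{-1}[\Lambda_u]$ for some
integer $Q\ge1$ and some Lipschitz map $u\colon D\to\cA_Q(\R^{n-d})$.
\end{lemma}

\begin{lemma}\label{lem:approx}
For every finite positive measure $\mu$ on $\OGr(d,n)$, there are coherent rational
combinations $A_i$ of lattice parallelepipeds with $\gamma_{A_i}\to\mu$ weakly. If
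$\langle\omega_P,\omega_{P_0}\rangle\ge0$ on $\supp\mu$, the $A_i$ can be chosen positive.
\end{lemma}

For such a sequence, $b(A_i)\to b(\mu)$ and $\mass A_i$ is bounded.

\subsection{Closing a sum of parallelepipeds}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
\emph{Step 1: formal properties.} For rational $t>0$ and weights $\rho$ with $|\rho|=1$,
\begin{equation}\label{eq:formal}
 \kappa(tA)=t\kappa(A),\qquad \kappa(A)\le\kappa(\rho*A),\qquad
 \kappa(A+A')\le\kappa(A)+\kappa(A').
\end{equation}
The first two are immediate from the definition. For the third, if $(\rho,B,\eta)$ closes
$A$ and $(\rho',B',\eta')$ closes $A'$, then
\[
 (\rho*\rho',\ \rho'*B+\rho*B',\ \rho'*\eta+\rho*\eta')
\]
closes $A+A'$, because convolution is commutative. Taking $\rho=\delta_{\pm v}$ in
\eqref{eq:formal} shows that $\kappa$ is translation invariant.

Call $A$ \emph{negligible} if $\kappa(A)=\kappa(-A)=0$. By \eqref{eq:formal}, the negligible
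chains form a $\Q$--vector space, and adding one to a chain does not change $\kappa$. We write
$\equiv$ for equality modulo this space. Cycles are negligible, since they are closed by
$(\delta_0,0,0)$.

\smallskip
\emph{Step 2: nonvertical cells have finite cost.} Let $\sigma$ be a positive cell. Then
$(\delta_0,[\sigma],0)$ closes $-[\sigma]$. To close $[\sigma]$, apply Lemma~\ref{lem:graph}
with $K=[-m,m]^d$ for a large integer $m$. We have $[K]=\eta*[D]$ for a weight $\eta$, and
$(\delta_0,R,\eta)$ is a closing.

\smallskip
\emph{Step 3: $\tau_v[\sigma]\equiv[\sigma]$ for every nonvertical cell $\sigma$ and every
$v\in\R^n$.} Average with $\rho=M^{-1}\sum_{k=0}^{M-1}\delta_{kv}$. The sum telescopes, so
\eqref{eq:formal} gives
\[
 \kappa(\tau_v[\sigma]-[\sigma])
 \le\frac{\kappa(\tau_{Mv}[\sigma]-[\sigma])}{M}
 \le\frac{\kappa([\sigma])+\kappa(-[\sigma])}{M}.
\]
By Step 2, the right side tends to $0$ as $M\to\infty$. The same holds with the orientation
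of $\sigma$ reversed.

\smallskip
\emph{Step 4: multilinearity.} Let $u,v\in\Gamma$ and $w=(w_2,\dots,w_d)\in\Gamma^{d-1}$. Let
$\Delta\subset\R^2$ be the triangle with vertices $(0,0)$, $(1,0)$, $(1,1)$. Push the boundary
of the prism $\Delta\times[0,1]^{d-1}$ forward by the map
$(s,t,t_2,\dots,t_d)\mapsto su+tv+\sum_jt_jw_j$. This gives the cycle
\[
 \Pi(u,w)+\tau_u\Pi(v,w)-\Pi(u+v,w)+\sum_{j=2}^d\pm(\tau_{w_j}E_j-E_j),
\]
where $E_j$ is the pushforward of the face $\{t_j=0\}$. Each $E_j$ is either zero or a cell
whose plane is spanned by vectors of $\Gamma$, and such a cell is nonvertical. Steps 1 and 3
therefore give
\[
 \Pi(u+v,w)\equiv\Pi(u,w)+\Pi(v,w).
\]

Since $\Pi$ is alternating, it is $\Z$--multilinear on $\Gamma^d$ modulo negligible chains.
So it expands in the basis $f_1,\dots,f_n$ exactly as the wedge product does. Put
$\Pi_I=\Pi(f_{i_1},\dots,f_{i_d})$ and expand every parallelepiped in $A$. We obtain
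\[
 A\equiv\sum_Ia_I\Pi_I,\qquad\text{where}\quad b(A)=\sum_Ia_If_I,\quad a_I\in\Q .
\]
The $f_I$ form a basis of $\bigwedge^d\R^n$, so \eqref{eq:formal} and Step 2 yield
\[
 \kappa(A)\le\sum_I|a_I|\max\{\kappa(\Pi_I),\kappa(-\Pi_I)\}\le C|b(A)|. \qedhere
\]
\end{proof}

\subsection{Constructing cycles}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Suppose first that $\mu\ne0$, and take $A_i$ from Lemma~\ref{lem:approx}. Since $b(A_i)\to0$,
Proposition~\ref{prop:cost} provides closings $(\rho_i,B_i,\eta_i)$ of $A_i$ whose costs tend
to $0$. With $q=n$, let
\[
 \Sigma_i=T_{N_i,0}\big(\rho_i*A_i+B_i-\eta_i*[D]\big).
\]
This is a cycle by \eqref{eq:closing}, and it differs from $T_{N_i,0}(\rho_i*A_i)$ by a chain
of mass at most $\mass B_i+|\eta_i|\to0$. The chain $\rho_i*A_i$ is coherent and has the same
Gaussian image as $A_i$. If $N_i$ grows fast enough, then $\Sigma_i$ lies within $1/i$ of
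$[0,1]^n$, and Lemma~\ref{lem:tile} shows that the $\Sigma_i$ generate $\mu$.

If $\mu=0$, take the cycles just constructed for $\delta_{P_0}+\delta_{-P_0}$ and divide the
$i$th one by $i$.
\end{proof}

\subsection{Constructing fillings of the cube}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)} and \textup{(c)}]
Take $A_i$ from Lemma~\ref{lem:approx}, choosing them positive in case (c). Now
$b(A_i-[D])\to0$, so $A_i-[D]$ has closings $(\rho_i,B_i,\eta_i)$ whose costs tend to $0$.
Fix $i$ and drop it from the notation. Equation \eqref{eq:closing} reads
\[
 \partial(\rho*A+B)=\nu*\partial[D],\qquad\text{where}\quad
 \nu:=\rho+\eta=\sum_jc_j\delta_{v_j},\quad |\nu|=1+|\eta| .
\]

Take $q=d$ and integers $r\ge2\max_j|v_j|$ and $N>2r$. The small cubes in
$T_{N,r}(\tau_{v_j}[D])$ fit together to form the single cell
\[
 \sigma_j=\Big[\frac rN,1-\frac rN\Big]^d+\frac{v_j}{N}.
\]
Its points $(x,y)$ satisfy $x\in D$ and $|y|\le r/(2N)\le\dist(x,\partial D)$. By
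Lemma~\ref{lem:graph}, there are positive chains $R_j$, lying within $r/N$ of $D$, such that
\[
 \partial([\sigma_j]+R_j)=\partial[D],\qquad \mass R_j\le 2d\,n^{d/2}\,r/N .
\]
Define
\[
 \Sigma=\frac1{|\nu|}\Big(T_{N,r}(\rho*A+B)+\sum_jc_jR_j\Big).
\]
Then $\partial\Sigma=|\nu|^{-1}\sum_jc_j\,\partial([\sigma_j]+R_j)=\partial[D]$, and
\[
 \mass\big(\Sigma-T_{N,r}(\rho*A)\big)\le|\eta|\mass A+\mass B+2d\,n^{d/2}\,r/N .
\]

Restore the index $i$. If $N_i$ grows fast enough, the right side tends to $0$ and $\Sigma_i$
lies within $1/i$ of $D$. Lemma~\ref{lem:tile}, applied to $\rho_i*A_i$, proves (b). In case
(c), every term in the definition of $\Sigma_i$ is positive, so Lemma~\ref{lem:multi} applies.
\end{proof}

\subsection{Recognizing multigraphs}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
Clear denominators, so that $Q\Sigma$ is a sum, with repetitions, of graphs of affine maps
$\ell_j$ over convex polytopes in $\R^d$. Let $L$ be the largest Lipschitz constant of the
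$\ell_j$. The hyperplanes containing the facets of these polytopes and of $D$ cut $\R^d$ into
open chambers. Over each chamber, $Q\Sigma$ is the sum of the graphs of a list of the
$\ell_j$. The chain $\pi_\sharp(Q\Sigma)-Q[D]$ is a compactly supported $d$--cycle in $\R^d$, so
it is zero. Hence the list has $Q$ entries for chambers in $D$ and is empty for the other
chambers. On each chamber in $D$, define $u(x)=\sum\delta_{\ell_j(x)}$, summing over its list.

Suppose that two chambers in $D$ share a facet $F$. Over the relative interior of $F$, the
boundary $\partial(Q\Sigma)$ is the sum of the graphs of the maps $\ell_j|_F$ from one list
minus the corresponding sum from the other. This boundary vanishes there, and the graphs of
distinct affine maps on $F$ meet in an $\cH^{d-1}$--null set. So the two lists have the same
restrictions to $F$, counted with multiplicity, and $u$ extends continuously across $F$.

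It follows that $\cG(u(x),u(x'))\le\sqrt Q\,L|x-x'|$ whenever $x$ and $x'$ lie in chambers of
$D$ and the segment joining them avoids all faces of dimension at most $d-2$. Such pairs are
dense and $u$ is continuous on each chamber, so the inequality holds for all $x,x'$ in
chambers of $D$. Thus $u$ extends to a Lipschitz map on $D$. The chambers cover $D$ up to a
null set, so $[\Lambda_u]=Q\Sigma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:approx}}
Rational multiples of vectors of $\Gamma$ are dense in $\R^n$, so the planes of lattice
parallelepipeds are dense in $\OGr(d,n)$. Since $1\le d<n$, this space has no isolated points,
and these planes remain dense after finitely many are removed.

Approximate $\mu$ weakly by finite sums of point masses in $\supp\mu$. Move the atoms, one at a
time, to nearby planes of nonzero lattice parallelepipeds $\Pi_j$, avoiding the opposites of
the planes already chosen. Then perturb the mass of the $j$th atom to $a_j\mass\Pi_j$ with
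rational $a_j>0$. The resulting measure is the Gaussian image of the coherent chain
$\sum_ja_j\Pi_j$, and all the perturbations can be arbitrarily small.

Finally, a singular $d\times d$ matrix is a limit of matrices with positive determinant.
Applying this to the first $d$ coordinates of a basis of $P$, we see that every $P$ with
$\langle\omega_P,\omega_{P_0}\rangle\ge0$ lies in the closure of the open set of positive
planes. If $\supp\mu$ consists of such planes, we can therefore choose every $\Pi_j$ positive.
This proves the lemma and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{9}

\bibitem{BI}
D.~Burago and S.~Ivanov,
\emph{Gaussian images of surfaces and ellipticity of surface area functionals},
Geom. Funct. Anal. \textbf{14} (2004), 469--490.

\bibitem{DGDR}
D.~De Gennaro and A.~De Rosa,
\emph{Non-polyconvex $Q$-integrands with lower semicontinuous energies},
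arXiv:2510.24610.

\bibitem{DLS}
C.~De Lellis and E.~Spadaro,
\emph{Multiple valued functions and integral currents},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 1239--1269.

\bibitem{DR}
A.~De Rosa,
\emph{Lectures on existence and regularity of anisotropic minimal surfaces},
arXiv:2608.10275.

\bibitem{DRK}
A.~De Rosa and S.~Kolasi\'nski,
\emph{Equivalence of the ellipticity conditions for geometric variational problems},
Comm. Pure Appl. Math. \textbf{73} (2020), 2473--2515.

\bibitem{DLY}
A.~De Rosa, Y.~Lei, and R.~Young,
\emph{Construction of fillings with prescribed Gaussian image and applications},
Arch. Ration. Mech. Anal. (2025), arXiv:2401.10858.

\bibitem{Les}
M.~Le\'sniak,
\emph{On polyconvexity and Almgren uniform ellipticity with respect to polyhedral test pairs},
arXiv:2501.12472.

\bibitem{Wh}
H.~Whitney,
\emph{Geometric Integration Theory},
Princeton University Press, 1957.

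\end{thebibliography}

\end{document}
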